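\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb,bm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\odd}{\mathsf{o}}
\newcommand{\VSTAT}{\mathsf{VSTAT}}
\newcommand{\nt}{n_{\mathsf{test}}}
\newcommand{\nest}{n_{\mathsf{est}}}
\newcommand{\Gt}{\Gamma_{\mathsf{test}}}
\newcommand{\Ge}{\Gamma_{\mathsf{est}}}
\newcommand{\one}{\mathbb{I}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Statistical Query Complexity of Tensor PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}
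\maketitle

\begin{abstract}
In Tensor PCA one observes i.i.d.\ Gaussian tensors of order $k$ in dimension $d$, with entrywise variance $\sigma^2$ and a rank-one mean of unit norm. For $\sigma\ge1$, Dudeja and Hsu found the exponent of the sample size needed by polynomially many statistical queries (SQ). We determine this sample size up to constant factors, jointly in the noise level and the number of queries $B$, for every symmetry pattern of the signal. The result covers all $B\ge1$ for testing, all $B\geq d^{1+\epsilon}$ for estimation, and all $\sigma$ outside an arbitrarily small relative window around one critical value. There are two phase transitions. Once $\log B$ exceeds $\sqrt d$, symmetry stops helping and the sample size is of order $\sigma^2(d/\log B)^k$. Once $\sigma^{-2}$ exceeds an explicit multiple of $d$, the sample size drops to a constant. It follows that no noise level $1/d\ll\sigma^2\ll1$ makes the SQ threshold agree with the conjectured computational threshold, which answers a question of Dudeja and Hsu. The main tool is an approximation of single-sample likelihood ratios by their low-degree parts that is valid up to the information-theoretic threshold.
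\end{abstract}

\section{Introduction}

Tensor PCA \citep{RM14} asks us to detect or recover a unit-norm rank-one tensor $\bm V\in(\R^d)^{\otimes k}$ from $n$ samples of $\mathcal N(\bm V,\sigma^2\bm I)$. Information-theoretically, order $\sigma^2d$ samples suffice. For $k\ge3$, the known polynomial-time methods need about $\sigma^2d^{k/2}$ samples, and this is conjectured to be unavoidable.

The Statistical Query (SQ) model \citep{Kearns98,FGRVX17} is a standard setting for studying such gaps. An SQ algorithm sees only approximate expectations of statistics of its choice, and the number of queries stands in for running time. \citet{DH21} showed that at $\sigma\geq 1$ the polynomial-query threshold for Tensor PCA depends on the symmetries of $\bm V$, and usually lies above $\sigma^2d^{k/2}$. Their theorem loses a factor $d^\epsilon$ and concerns polynomial query budgets. It also leaves open the range $1/d\ll\sigma^2\ll1$, where they asked whether the SQ threshold might equal the conjectured one. In this paper we compute the whole trade-off between samples, queries and noise.

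\subsection{Problem Definition and the Statistical Query Model}

We use the partially symmetric model of \citep{DH21}. Fix $k\ge2$ and a surjective labelling $\pi:[k]\to[K]$, known to the algorithm. Put $s_i=|\pi^{-1}(i)|$. The \emph{oddness} $\odd$ is the number of odd $s_i$. We write $\odd'=\odd$ if $\odd\ge1$, and $\odd'=2$ if $\odd=0$. For a tuple $\bm v=(\bm v_1,\dots,\bm v_K)$ of unit vectors in $\R^d$, let
\[
\bm V=\bm v_{\pi(1)}\otimes\dots\otimes\bm v_{\pi(k)},\qquad D_{\bm v}=\mathcal N(\bm V,\sigma^2\bm I),\qquad D_0=\mathcal N(\bm 0,\sigma^2\bm I).
\]

\begin{definition}[VSTAT oracle \citep{FGRVX17}]
Given a query $q:(\R^d)^{\otimes k}\to[0,1]$ with mean $p=\E_Dq$, a $\VSTAT_D(n)$ oracle may return any number within $\max\{1/n,\sqrt{p(1-p)/n}\}$ of $p$.
\end{definition}

\begin{definition}[SQ sample complexity]
A test must decide whether $D=D_0$ or $D=D_{\bm v}$ for some $\bm v$. An estimator is given $D=D_{\bm v}$ and must output $\hat{\bm V}$ with $\|\hat{\bm V}-\bm V\|\le1/4$. We let $\nt(B)$ and $\nest(B)$ be the least $n\geq1$ for which some adaptive randomized algorithm, making at most $B$ queries, succeeds with probability at least $2/3$ for every admissible $D$ and every $\VSTAT_D(n)$ oracle.
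\end{definition}

The answer is expressed through
\begin{equation}\label{eq:N}
u=\min\{1+\log B,\;d\},\qquad N_j=\frac{\sigma^2d^{(k+j)/2}}{u^j},\qquad
\beta_\pi=\inf_{\bm\xi\in(0,1)^K}\frac{\sum_{i}\big(-\log(1-\xi_i)-\xi_i\big)}{\prod_i\xi_i^{s_i}}.
\end{equation}
The numerator in $\beta_\pi$ is at least $\frac12\sum_i\xi_i^2$, so $\beta_\pi\geq1/2$. For $k=2$, letting $\bm\xi\to0$ gives $\beta_\pi=1/2$ if $K=1$ and $\beta_\pi=1$ if $K=2$.

\subsection{Our Contribution}

The main theorem is a lower bound for every query budget.

\begin{theorem}\label{thm:lower}
For all $k\ge2$ and $\epsilon\in(0,1/2]$ there are $c>0$ and $d_0$ such that the following holds. If $d\ge d_0$, $\sigma^{-2}\le(1-\epsilon)\beta_\pi d$ and $B\ge1$, then
\[
\nt(B)\ge c\min\{N_\odd,\;N_k,\;\sigma^4d^k\},\qquad \nest(B)\ge c\min\{N_{\odd'},\;N_k\}.
\]
\end{theorem}

Both bounds are attained up to constants, and the constant $\beta_\pi$ cannot be increased.

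\begin{theorem}\label{thm:upper}
For all $k\ge2$ and $\epsilon\in(0,1/2]$ there are $C$ and $d_0$ such that the following hold for $d\ge d_0$.
\begin{enumerate}
\item For all $\sigma>0$ and $B\ge1$, $\nt(B)\le C\max\{1,\min\{N_\odd,N_k,\sigma^4d^k\}\}$.
\item For all $\sigma>0$ and $B\ge d^{1+\epsilon}$, $\nest(B)\le C\max\{1,\min\{N_{\odd'},N_k\}\}$.
\item If $\sigma^{-2}\ge(1+\epsilon)\beta_\pi d$, then $\nt(1)\le C$ and $\nest(Cd)\le C$.
\end{enumerate}
With a budget of at least $d^{k+\epsilon}$ queries, all these sample sizes are achieved by deterministic algorithms.
\end{theorem}

We note three consequences for $\sigma=1$, the setting of the main theorem of \citep{DH21}.
\begin{enumerate}
\item If $d^{1+\epsilon}\le B\le e^{\sqrt d}$, then
\[
\nt(B)\asymp\frac{d^{(k+\odd)/2}}{(\log B)^{\odd}},\qquad \nest(B)\asymp\frac{d^{(k+\odd')/2}}{(\log B)^{\odd'}}.
\]
This removes the factor $d^\epsilon$ from the polynomial-query result and identifies the power of the logarithm.
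\item If $e^{\sqrt d}\le B\le e^d$, then $\nt(B)\asymp\nest(B)\asymp(d/\log B)^k$ for every $\pi$. The dependence on symmetry disappears, and so does the gap between testing and estimation.
\item For $C\le n\le cd^{k/2}$, a range that contains the conjectured hard phase, the optimal number of queries is $\exp(\Theta(d\,n^{-1/k}))$ for both problems.
\end{enumerate}
Consequences for other noise levels are in Section~\ref{sec:noise}.

\subsection{Related Work}

\paragraph{SQ lower bounds for Tensor PCA:} The closest work is \citep{DH21}. For $\sigma\geq1$ it shows that polynomially many queries fail when $n\le N d^{-\epsilon}$ and succeed when $n\ge Nd^{\epsilon}$, where $N=\sigma^2d^{(k+\odd)/2}$ for testing and $N=\sigma^2d^{(k+\odd')/2}$ for estimation. It also gives a constant-sample test for symmetric tensors when $\sigma^2$ is a small multiple of $1/d$. Its proof uses hypercontractivity over the prior, an idea due to \citet{FPV18}, and so does ours. \citet{BBHLS21} derive SQ bounds for symmetric Tensor PCA from low-degree bounds, for a range of signal strengths and budgets. They use a pairwise-correlation criterion, which \citet{CMZZ25} relate to the Franz--Parisi potential. Two random signals have overlap of order $d^{-k/2}$, so this criterion does not certify sample sizes beyond order $\sigma^2d^{k/2}$.

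\paragraph{Subexponential trade-offs:} With unrestricted access to the data, trade-offs between running time and sample size come from the Kikuchi hierarchy \citep{WAM19,KX26}, and matching low-degree predictions are in \citep{KWB19}. They differ from the SQ trade-off found here.

\paragraph{The single-sample problem:} The value $\sigma^{-2}=\beta_\pi d$ is the information-theoretic threshold for one sample. This is known for symmetric tensors \citep{JLM20}. For general $\pi$ we read it off from the free energy formula of \citet{CMX22}. Removing rare events from a likelihood ratio is a standard refinement of the second moment method, used for tensors in \citep{PWB20}. \citet{HKKLMT26} combine low-degree bounds with noise to prove indistinguishability in other settings. Proposition~\ref{prop:high} is in a similar spirit.

\subsection{Notation}

From now on we divide the data by $\sigma$. Thus $D_0=\mathcal N(\bm 0,\bm I)$ and $D_{\bm v}=\mathcal N(\lambda\bm V,\bm I)$, where $\lambda=1/\sigma$.

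\paragraph{Priors:} The uniform distribution on $K$-tuples of unit vectors is $\mu$. A prior $\nu$ is \emph{$u$-flat} if $d\nu/d\mu\le e^u$. We write $D_\nu=\int D_{\bm v}\,d\nu$ and $L_\nu=L_{\nu,\lambda}=dD_\nu/dD_0$, and we put $F(\lambda)=\E_{D_\mu}\log L_\mu$.

\paragraph{Functions:} For functions of the data $\bm T$, norms $\|\cdot\|_p$ and inner products are taken under $D_0$. Projections onto Hermite degrees are written $h^{=m}$, $h^{\le M}$ and $h^{>M}$. The noise operator is $U_\rho h=\sum_m\rho^mh^{=m}$. For vectors and tensors, $\|\cdot\|$ is the Euclidean norm.

\paragraph{Constants:} Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $k$ and $\epsilon$ and may change from line to line, and $d$ is large in terms of these.

\section{Proof Overview for Theorem \ref{thm:lower}}\label{sec:overview}

In this section $u\ge1$ is arbitrary. Put
\[
x=\frac{\lambda^2}{d^{k/2}},\qquad w=\frac u{\sqrt d},\qquad \Gt=x(w^\odd+w^k)+x^2,\qquad \Ge=x(w^{\odd'}+w^k).
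\]
Since $xw^j=1/N_j$, Theorem~\ref{thm:lower} says that $\nt\geq c/\Gt$ and $\nest\geq c/\Ge$.

If $B$ queries solve the problem, then some query separates a set of signals of measure about $1/B$ from a reference distribution. Conditioning $\mu$ on this set gives an $O(1+\log B)$-flat prior. The theorem therefore reduces to the following statement about a single sample.

\begin{proposition}\label{prop:main}
Suppose that $\lambda^2\le(1-\epsilon)\beta_\pi d$, $1\le u\le cd$ and $xw^k\le c$. For every $u$-flat prior $\nu$ and every query $q$,
\begin{align*}
|\E_{D_\nu}q-\E_{D_0}q|&\le C\sqrt{\Gt\,\E_{D_0}q}+\Gt,\\
|\E_{D_\nu}q-\E_{D_\mu}q|&\le C\sqrt{\Ge\,\E_{D_\mu}q}+\Ge.
\end{align*}
\end{proposition}

We prove it by splitting $L_\nu$ at a Hermite degree proportional to $d$.

\subsection{The Low-Degree Part}

\begin{proposition}\label{prop:low}
Let $\Lambda\ge1$ and $\eta\in(0,1)$. There are $\delta,C>0$, depending only on $k,\Lambda,\eta$, with the following property. Suppose that $\lambda^2\le\Lambda d$ and, if $k=2$, that $\lambda^2\le(1-\eta)\beta_\pi d$. If $u\geq1$, $xw^k\le\delta$, $M\le\delta d$ and $\nu$ is $u$-flat, then
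\[
\|L_\nu^{\le M}-L_\mu^{\le M}\|_2^2\le C\,\Ge,\qquad \|L_\mu^{\le M}-1\|_2^2\le C\big(x\,\one(\odd=0)+x^2\big).
\]
In particular, $\|L_\nu^{\le M}-1\|_2^2\le C\,\Gt$ and $\|L_\nu^{\le M}\|_2\le C$.
\end{proposition}

The proof (Appendix~\ref{app:low}) expands $d\nu/d\mu$ in spherical harmonics. Harmonics of total degree $\ell$ contribute about $xw^\ell$ to Hermite degree one, and only $\odd\le\ell\le k$ can occur there. The transition at $u=\sqrt d$ is the point $w=1$, where the largest term moves from one end of this range to the other.

\subsection{The High-Degree Part}

For $k\ge3$, the second moment of $L_\mu$ diverges before $\lambda^2$ reaches $\beta_\pi d$, so we control the remainder in $L^1$.

\begin{proposition}\label{prop:high}
For every sufficiently small $\delta>0$, in terms of $k$ and $\epsilon$, there are $c>0$ and $d_0$ with the following property. Suppose that $d\geq d_0$, $\lambda^2\le(1-\epsilon)\beta_\pi d$, $1\le u\le cd$ and $xw^k\le c$. Let $M=\lfloor\delta d\rfloor$. Then every $u$-flat prior satisfies
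\[
\|L_\nu-L_\nu^{\le M}\|_1\le\min\{1,\lambda^2\}\,e^{-cd}.
\]
\end{proposition}

The proof (Appendix~\ref{app:high}) truncates the likelihood ratio at a slightly larger signal strength and then applies the noise operator. The only information it needs about $\beta_\pi$ when $k\geq3$ is the following, which Appendix~\ref{app:free} derives from \citep{CMX22}.

\begin{proposition}\label{prop:free}
For fixed $\beta>0$, the limit of $F(\sqrt{\beta d})/d$ as $d\to\infty$ exists. It is zero if $\beta\le\beta_\pi$ and positive if $\beta>\beta_\pi$.
\end{proposition}

For estimation the reference distribution is the mixture $D_\mu$. To pass from $D_0$ to $D_\mu$ we bound negative moments of $L_\mu$, using a convexity argument of Talagrand \citep{Tal03}.

\begin{lemma}\label{lem:neg}
If $\lambda^2\le(1-\epsilon)\beta_\pi d$, then $\|1/L_\mu\|_b\le C(k,\epsilon,b)$ for every $b\ge1$.
\end{lemma}

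Appendix~\ref{app:main} combines these results to prove Proposition~\ref{prop:main} and Theorem~\ref{thm:lower}.

\section{Optimal Statistical Query Procedures}

Each term in Theorem~\ref{thm:upper} comes from a different kind of query. Appendix~\ref{app:upper} has the details.

\paragraph{Partial traces and nets:} As in \citep{HSSS16,DH21}, we contract pairs of equally labelled modes with the identity. We contract each remaining mode with a vector from a net in a subspace of dimension about $u$. The net has $e^{O(u)}$ points, and one of them has overlap about $\sqrt{u/d}$ with the signal vector. Searching a small set of directions to gain signal is a familiar device; see, for example, \citep{DKWB19}. With $j$ unpaired modes this needs $N_j$ samples. A trace retains a factor $d^{-1/2}$ of the signal and two net vectors retain $u/d$, so traces are preferable exactly when $u\le\sqrt d$.

\paragraph{The norm:} Thresholding $\|\bm T\|^2$ tests with order $\sigma^4d^k$ samples.

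\paragraph{The posterior:} Above the critical signal strength, we query the likelihood ratio to test and the posterior distribution to estimate. These queries need not be efficiently computable, which the model permits.

\section{Effect of Noise Variance}\label{sec:noise}

The next corollary covers the entire range $1/d\ll\sigma^2\ll1$ raised in \citep[Section 4]{DH21}. Throughout that range the SQ threshold exceeds the conjectured threshold $\sigma^2d^{k/2}$ by a polynomial factor, except for testing with $\odd=0$.

\begin{corollary}
Let $k\ge3$, $B\le d^{J}$ and $\sigma^{-2}\le(1-\epsilon)\beta_\pi d$. Then
\[
\nest(B)\ge c(k,\epsilon,J)\,\sigma^2d^{k/2}\cdot\frac{\sqrt d}{\log d}.
\]
The same bound holds for $\nt(B)$ if $\odd\ge1$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:lower}, noting that $N_j=\sigma^2d^{k/2}(\sqrt d/u)^j$ and $\sigma^2d^{k/2}\ge\sqrt d/\beta_\pi$.
\end{proof}

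On the other side of the critical value, Theorem~\ref{thm:upper} shows that the SQ model sees no hardness at all.

Small noise also creates a new gap between testing and estimation. For completely asymmetric tensors ($\odd=k$), the term $\sigma^4d^k$ is the smallest one once $\sigma^2<u^{-k}$, and it helps only with testing.

\begin{remark}
Suppose that each query may depend on $S$ independent samples \citep{FG17}. Conditioning such a query on the sample mean, which is sufficient, gives a $[0,1]$-valued query with the same expectation. So this model is exactly the one above with variance $\sigma^2/S$. At $\sigma=1$ and with a polynomial budget $B\geq d^{1+\epsilon}$, the total sample size $nS$ for estimation stays of order $d^{(k+\odd')/2}/u^{\odd'}$ for all $S\le(1-\epsilon)\beta_\pi d$. It is $O(S)$ for $S\ge(1+\epsilon)\beta_\pi d$.
\end{remark}

\section{Conclusions and Future Work}

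Theorems~\ref{thm:lower} and~\ref{thm:upper} give the SQ sample complexity of Tensor PCA up to constants, with two exceptions. First, we do not resolve the window $\sigma^{-2}=(1+o(1))\beta_\pi d$, across which the sample size can fall by a polynomial factor. Second, our estimation upper bound below the critical signal strength assumes $B\ge d^{1+\epsilon}$. Some such assumption is necessary, since Remark~\ref{rem:few} shows that $\nest(B)$ is exponential in $d^{\epsilon}$ when $B\le d^{1-\epsilon}$. We have not determined the exact behaviour for smaller budgets.

\appendix

\section{Gaussian Tools}

We use the following standard facts.
\begin{itemize}
\item[(G1)] For priors $\nu,\nu'$ and independent $\bm v\sim\nu$, $\bm v'\sim\nu'$, we have $\ip{L_\nu^{=m}}{L_{\nu'}^{=m}}=\frac{\lambda^{2m}}{m!}\E\ip{\bm V}{\bm V'}^m$. Also $U_\rho L_{\nu,\lambda}=L_{\nu,\rho\lambda}$, and the same holds degree by degree. See \citep{KWB19}.
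\item[(G2)] For $p\ge2$ and every polynomial $h$, $\|h\|_p\le\|U_{\sqrt{p-1}}h\|_2$. This is Gaussian hypercontractivity \citep{OD14}.
\item[(G3)] The function $\log L_\mu$ is convex and $\lambda$-Lipschitz, with gradient $\lambda\E[\bm V\mid\bm T]$, where the posterior uses the prior $\mu$. By rotation invariance, its law under $D_{\bm v}$ does not depend on $\bm v$. Gaussian concentration therefore gives $D_{\bm v}(|\log L_\mu-F(\lambda)|>t)\le2e^{-t^2/(2\lambda^2)}$ for every $\bm v$.
\item[(G4)] As a function of $\lambda^2$, $F$ is convex and vanishes at $0$. Its derivative is $\frac12\E_{D_\mu}\|\E[\bm V\mid\bm T]\|^2\in[0,\frac12]$. This is the I-MMSE relation \citep{GSV05}.
\end{itemize}

\section{Proof of Proposition \ref{prop:low}}\label{app:low}

\paragraph{Step 1, Eigenvalues:} By the Funk--Hecke and Rodrigues formulas, the kernel $\ip{\bm y}{\bm y'}^s$ on the unit sphere acts on spherical harmonics of degree $\ell$ as the scalar
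\[
\alpha_{s,\ell}=\frac{s!}{2^jj!\;d(d+2)\cdots(d+s+\ell-2)}\qquad\text{if }s=\ell+2j\text{ for an integer }j\ge0,
\]
and as $0$ otherwise. The product in the denominator has $(s+\ell)/2$ factors. Since $(2j)!/(2^jj!)=(2j-1)!!\le\sqrt{(2j)!}$, we have $s!/(2^jj!)\le\sqrt{s!}\sqrt{s!/(2j)!}\le\sqrt{s!}\,s^{\ell/2}$. Hence
\begin{equation}\label{eq:eig}
\alpha_{s,\ell}\le\sqrt{s!/d^s}\,(s/d)^{\ell/2}.
\end{equation}
For later use, independent uniform unit vectors also satisfy
\begin{equation}\label{eq:abs}
\E|\ip{\bm y}{\bm y'}|^s\le\sqrt{s!/d^s}.
\end{equation}
For even $s$ the left side is $\alpha_{s,0}$. For odd $s$ it is at most $\sqrt{\alpha_{s-1,0}\alpha_{s+1,0}}\le\sqrt{(s-2)!!\,s!!/d^s}$.

Put $\kappa=\prod_is_i^{s_i/2}$ and $t_m=(\kappa x)^m(m!)^{k/2-1}$. The multinomial bound $(ms)!\le s^{ms}(m!)^s$ gives
\begin{equation}\label{eq:t}
\frac{\lambda^{2m}}{m!}\prod_i\sqrt{(ms_i)!/d^{ms_i}}\le t_m.
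\end{equation}
We have $t_m/t_{m-1}=\kappa xm^{k/2-1}$. If $k=2$, then $\kappa=1/\beta_\pi$ and this ratio is at most $1-\eta$. If $k\ge3$ and $m\le\delta d$, it is at most $\kappa\Lambda\sqrt\delta$, which is below $1-\eta$ for small $\delta$. So for any constant $C_0$,
\begin{equation}\label{eq:geom}
\sum_{m=j}^Mt_me^{C_0\sqrt m}\le Cx^j\qquad(j=1,2).
\end{equation}
By (G1), $\|L_\mu^{=m}\|_2^2=\frac{\lambda^{2m}}{m!}\prod_i\alpha_{ms_i,0}\le t_m$, and this vanishes for $m=1$ when $\odd\ge1$. This proves the second inequality of the proposition.

\paragraph{Step 2, Level inequality:} Let $f=d\nu/d\mu$. Let $f_\ell$ be its projection onto products of spherical harmonics in $\bm v_1,\dots,\bm v_K$ of total degree $\ell\geq1$, and put $W_\ell=\|f_\ell\|^2_{L^2(\mu)}$. Beckner's theorem \citep{Bec92} states that, for $p\geq2$, multiplying harmonics of degree $\ell$ by $(p-1)^{-\ell/2}$ is a contraction from $L^2$ to $L^p$ of the sphere. This property tensorizes. Since $\E_\mu f=1$ and $0\le f\le e^u$, H\"older's inequality gives
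\[
W_\ell=\E_\mu[ff_\ell]\le\|f\|_{L^{p/(p-1)}(\mu)}\|f_\ell\|_{L^p(\mu)}\le e^{u/p}(p-1)^{\ell/2}\sqrt{W_\ell}.
\]
Taking $p=2+2u/\ell$, we obtain
\begin{equation}\label{eq:level}
W_\ell\le e^\ell(1+2u/\ell)^\ell\le(2e)^\ell+\frac{(4eu)^\ell}{\ell!}.
\end{equation}

\paragraph{Step 3, One Hermite degree:} By (G1), $\|L_\nu^{=m}-L_\mu^{=m}\|_2^2$ is $\lambda^{2m}/m!$ times the quadratic form of the kernel $\prod_i\ip{\bm v_i}{\bm v_i'}^{ms_i}$ at $f-1$. A multi-degree $(\ell_1,\dots,\ell_K)$ contributes only if it is nonzero, $\ell_i\le ms_i$ and $\ell_i\equiv ms_i\pmod2$ for all $i$. Its total degree then lies between $a_m$ and $km$, where $a_m=\odd'$ for odd $m$ and $a_m=2$ for even $m$. Note that $a_m\le k$. By \eqref{eq:eig} and \eqref{eq:t},
\[
\|L_\nu^{=m}-L_\mu^{=m}\|_2^2\le t_m\sum_{\ell=a_m}^{km}(km/d)^{\ell/2}W_\ell.
\]
Insert \eqref{eq:level} and write $z_m=4e\sqrt{km}$. For $m\le\delta d$, the terms $(2e\sqrt{km/d})^\ell$ decrease geometrically with ratio at most $1/2$. Their sum is at most $2(z_mw)^{a_m}$, because $w\ge d^{-1/2}$. Therefore
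\begin{equation}\label{eq:onedeg}
\|L_\nu^{=m}-L_\mu^{=m}\|_2^2\le(2\,k!+1)\,t_m\sum_{\ell=a_m}^{km}\frac{(z_mw)^\ell}{\ell!}.
\end{equation}

\paragraph{Step 4, Summation:} Suppose first that $w\le1$. The sum in \eqref{eq:onedeg} is at most $w^{a_m}e^{z_m}$. By \eqref{eq:geom}, the odd degrees contribute at most $Cxw^{\odd'}$ and the even degrees at most $Cx^2w^2$. Since $x\le\Lambda d^{1-k/2}\le\Lambda w^{k-2}$, the latter is at most $C\Lambda xw^k$.

Now suppose that $w>1$, so that $x\le\delta$. With $\theta=\min\{1,\sqrt m/w\}$, the sum in \eqref{eq:onedeg} is at most
\[
\theta^{-km}e^{\theta z_mw}\le e^{4e\sqrt km}\max\{1,w/\sqrt m\}^{km}.
\]
As $t_m\le(\kappa xm^{k/2-1})^m$, the right side of \eqref{eq:onedeg} is at most
\[
(C_1xm^{k/2-1})^m+(C_1xw^k)^m,
\]
where $C_1$ depends only on $k$. For small $\delta$ both bases are at most $1/2$. For the first, use $x\le\delta$ if $k=2$ and $xm^{k/2-1}\le\Lambda\sqrt\delta$ if $k\ge3$. The sum over $m$ is therefore at most $C(x+xw^k)\le2Cxw^k$.

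This proves the first inequality. The final assertions follow from $\Ge\le2\Gt$, $x\le\Lambda$ and $xw^k\le\delta$. \qed

\section{Proofs of Proposition \ref{prop:high} and Lemma \ref{lem:neg}}\label{app:high}

\subsection{Proof of Proposition \ref{prop:high}}

\paragraph{Case 1: $\lambda\le1$.} By (G1), $\|L_\nu^{>M}\|_2^2\le\sum_{m>M}\lambda^{2m}/m!\le e\lambda^4/M!$, which suffices.

\paragraph{Case 2: $\lambda>1$ and $k=2$.} By (G1), flatness, \eqref{eq:abs} and \eqref{eq:t}, we have $\|L_\nu^{=m}\|_2^2\le e^{2u}t_m\le e^{2u}(1-\epsilon)^m$. Sum over $m>M$ and take $c$ small compared with $\epsilon\delta$.

\paragraph{Case 3: $\lambda>1$ and $k\ge3$.} Put
\[
\rho=\sqrt{1-\epsilon},\qquad\lambda'=\lambda/\rho,\qquad L'=L_{\nu,\lambda'},\qquad p=1+\rho^{-2}\in(2,3],\qquad b=\frac p{p-2}.
\]
Then $\lambda'^2\le\beta_\pi d$ and $L_\nu=U_\rho L'$. Apply (G2), and then Proposition~\ref{prop:low} at signal strength $\lambda'\sqrt{b-1}$. This is allowed for small $\delta$ and $c$, because $\Lambda$ is arbitrary when $k\geq3$. We get
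\begin{equation}\label{eq:Lb}
\|(L')^{\le2M}\|_b\le C.
\end{equation}

Let $\alpha=\frac14\delta\log(1/\rho)$ and $\mathcal E=\{L_{\mu,\lambda'}>e^{\alpha d}\}$. By (G4) and Proposition~\ref{prop:free}, $F(\lambda')\le F(\sqrt{\beta_\pi d})\le\alpha d/2$ for large $d$. By (G3), $\mathcal E$ has probability at most $e^{-c_1d}$ under $\mathcal N(\lambda'\bm V,\bm I)$ for every $\bm v$, where $c_1>0$ depends only on $k,\epsilon,\delta$. Write $L'=G+H$ with $H=L'\,\one(\mathcal E)$. Since $L'\le e^uL_{\mu,\lambda'}$,
\[
0\le G\le e^{u+\alpha d},\qquad\|H\|_1\le e^{-c_1d}.
\]
We bound the three terms of
\[
L_\nu-L_\nu^{\le M}=(U_\rho G)^{>M}+U_\rho H-(U_\rho H)^{\le M}.
\]
The first has $L^2$ norm at most $\rho^{M+1}e^{u+\alpha d}\le e^{-2\alpha d}$, provided $c\le\alpha$. The second has $L^1$ norm at most $e^{-c_1d}$.

The $L^2$ norm of the third is the supremum of $\ip Hg$ over $g=U_\rho h$, where $h$ has degree at most $M$ and $\|h\|_2=1$. For such $g$ we have $\|g\|_p\le1$ by (G2), and $g^2$ has degree at most $2M$. By Cauchy--Schwarz, H\"older and \eqref{eq:Lb},
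\[
\ip Hg^2\le\|H\|_1\ip{L'}{g^2}=\|H\|_1\ip{(L')^{\le2M}}{g^2}\le\|H\|_1\,\|(L')^{\le2M}\|_b\,\|g\|_p^2\le Ce^{-c_1d}.
\]
All three terms are thus exponentially small in $L^1$. \qed

\subsection{Proof of Lemma \ref{lem:neg}}

Let $\lambda_1^2=(1-\epsilon/2)\beta_\pi d$. We first show that $F(\lambda_1)\le C$. Put $L=L_{\mu,\lambda_1}$ and $R=L^{\le M}$. Propositions~\ref{prop:low} and~\ref{prop:high}, with $u=1$ and $\epsilon/2$ in place of $\epsilon$, give $\|R\|_2\le C$ and $\|L-R\|_1\le e^{-cd}$.

On the event $\{L\le2|R|\}$ we have $L\log L\le4R^2$. On its complement $L\le2|L-R|$, so the complement has probability at most $2e^{-cd}$ under the distribution with density $L$. Under that distribution $\E\log^2L\le Cd^2$, by (G3) and (G4). Cauchy--Schwarz gives $F(\lambda_1)\le4\|R\|_2^2+Cde^{-cd/2}\le C$.

Now return to signal strength $\lambda$. By (G3) and the convexity in (G4),
\[
\E_{D_\mu}\|\nabla\log L_\mu\|^2\le\frac{2\lambda^2F(\lambda_1)}{\lambda_1^2-\lambda^2}\le C.
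\]
Since $y\log y\geq-1/e$, we also have $\E_{D_\mu}|\log L_\mu|\le F(\lambda)+2/e\le C$. So for some constant $C_2$, the set
\[
\mathcal G=\{|\log L_\mu|\le C_2,\ \|\nabla\log L_\mu\|\le C_2\}
\]
has $D_\mu(\mathcal G)\ge1/2$, and therefore $D_0(\mathcal G)\ge e^{-C_2}/2$. Convexity of $\log L_\mu$ gives
\[
-\log L_\mu(\bm T)\le C_2+C_2\operatorname{dist}(\bm T,\mathcal G).
\]
The distance is $1$-Lipschitz and vanishes on a set of $D_0$-measure bounded below. By Gaussian concentration, each of its exponential moments is bounded independently of $d$. \qed

\section{Proofs of Proposition \ref{prop:main} and Theorem \ref{thm:lower}}\label{app:main}

\subsection{Proof of Proposition \ref{prop:main}}

Fix a small $\delta$ and let $M=\lfloor\delta d\rfloor$. Both $\Gt$ and $\Ge$ are at least $xw^k\ge\lambda^2d^{-k}$. By Proposition~\ref{prop:high}, replacing $L_\nu$ and $L_\mu$ by their parts of degree at most $M$ therefore changes each difference of expectations by at most $\min\{\Gt,\Ge\}$.

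The first inequality now follows from Proposition~\ref{prop:low}, since
\[
\ip q{L_\nu^{\le M}-1}^2\le\E_{D_0}q^2\cdot C\,\Gt\le C\,\Gt\,\E_{D_0}q.
\]
For the second, let $\Delta=L_\nu^{\le M}-L_\mu^{\le M}$ and $p=2+\epsilon/2$. Then $(p-1)\lambda^2\le(1-\epsilon/2)\beta_\pi d$, so (G2) and Proposition~\ref{prop:low} give $\|\Delta\|_p^2\le C\,\Ge$. By Lemma~\ref{lem:neg},
\[
\ip q\Delta^2\le\E_{D_0}[q^2L_\mu]\;\E_{D_0}[\Delta^2/L_\mu]\le\E_{D_\mu}q\cdot\|\Delta\|_p^2\,\|1/L_\mu\|_{p/(p-2)}\le C\,\Ge\,\E_{D_\mu}q.\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thm:lower}}

We use the adversary argument of \citep{FGRVX17,FPV18}. Let $u$ be as in \eqref{eq:N}, and let $\Gamma$ be $\Gt$ or $\Ge$ according to the problem. Suppose that $n\Gamma\le c_*$ for a small constant $c_*$. In particular, $xw^k\le\Gamma\le c_*$.

\paragraph{Step 1, Invalid answers:} Fix a query $q$ and a proposed answer $p_*\in[0,1]$. Put $m_*=\min\{p_*,1-p_*\}$, $p=\E_{D_{\bm v}}q$ and $\Delta=|p-p_*|$. If $p_*$ is not a valid $\VSTAT_{D_{\bm v}}(n)$ answer, then $\Delta>1/n$ and $p(1-p)<n\Delta^2$. Thus $m_*\le2p_*(1-p_*)\le2(p(1-p)+\Delta)<4n\Delta^2$, and so
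\begin{equation}\label{eq:invalid}
|p-p_*|>\max\big\{1/n,\ \tfrac12\sqrt{m_*/n}\big\}.
\end{equation}

\paragraph{Step 2, Reference answers:} We choose answers $p_*(q)$, independent of $\bm v$, each of which is invalid only on a set of $\mu$-measure at most $1/(50B)$. Let $c<1$ be the constant in Proposition~\ref{prop:main}.

Suppose that $5u\le cd$. Then $e^{5u}\ge100B$. Take $p_*(q)=\E_{D_0}q$ for testing and $p_*(q)=\E_{D_\mu}q$ for estimation. Split the set of $\bm v$ satisfying \eqref{eq:invalid} according to the sign of $p-p_*$. If either part had measure at least $e^{-5u}$, then conditioning $\mu$ on it would give a $5u$-flat prior $\nu$ with
\[
|\E_{D_\nu}q-p_*|>\max\big\{1/n,\ \tfrac12\sqrt{m_*/n}\big\}.
\]
Proposition~\ref{prop:main}, applied to $q$ or $1-q$, bounds the left side by $C\sqrt{\Gamma m_*}+C\Gamma$. For small $c_*$ this is a contradiction.

Suppose instead that $5u>cd$. Then $\lambda^2\le C\Gamma\le Cc_*/n\le1$. Take $p_*(q)=\E_{D_0}q$ for both problems. For every $\bm v$, Cauchy--Schwarz gives $|p-p_*|^2\le(e^{\lambda^2}-1)m_*\le2\lambda^2m_*$. So \eqref{eq:invalid} never holds.

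\paragraph{Step 3, The adversary:} The oracle for $D_{\bm v}$ returns $p_*(q)$ when this is valid, and the exact mean otherwise. Fix the random seed of the algorithm, and call the run in which every answer is $p_*(q)$ the reference run. It makes at most $B$ queries. By Step 2, the actual run equals the reference run for all $\bm v$ outside a set of measure $1/50$.

For testing, the reference run uses an exact oracle for $D_0$, so a correct test declares $D_0$ in that run with probability at least $2/3$. It then errs for some $\bm v$ with probability at least $2/3-1/50>1/3$.

For estimation, the output of the reference run does not depend on $\bm v$. For any fixed $\hat{\bm V}$ and independent $\bm v,\bm v'\sim\mu$,
\begin{equation}\label{eq:cap}
\mu(\|\bm V-\hat{\bm V}\|\le1/4)^2\le\P(\ip{\bm V}{\bm V'}\ge7/8)\le\P(|\ip{\bm v_1}{\bm v_1'}|\ge7/8)\le e^{-d/3}.
\end{equation}
The average success probability is therefore at most $1/50+e^{-d/6}<2/3$. \qed

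\begin{remark}\label{rem:few}
An oracle may round every mean to the nearest multiple of $1/n$. For each seed there are then at most $(n+1)^B$ possible outputs. By \eqref{eq:cap}, estimation requires $B\log(n+1)\ge d/6-1$ at every noise level.
\end{remark}

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

We only use that oracle answers have error at most $n^{-1/2}$. A query may use fresh randomness, since we can replace it by its conditional expectation given $\bm T$. In particular, we can decrease $\lambda$ by adding noise and rescaling. Let $\Phi$ be the standard normal distribution function. For a unit tensor $\bm A$,
\begin{equation}\label{eq:probit}
\E_{D_{\bm v}}\one(\ip{\bm T}{\bm A}>a)=\Phi(\lambda\ip{\bm V}{\bm A}-a),\qquad|\Phi(y)-\tfrac12|\ge\tfrac13\min\{1,|y|\}.
\end{equation}
For estimation it is enough to find every $\bm v_i$, up to sign, within a small constant. Their tensor product $\hat{\bm V}$ is then within $1/4$ of $\bm V$ or $-\bm V$. The query $\one(\ip{\bm T}{\hat{\bm V}}>0)$ determines the sign if $n\ge C\max\{1,\sigma^2\}$, which holds in all cases below.

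\subsection{Above the Critical Signal Strength}\label{app:super}

We prove part 3. We may assume that $\lambda^2=(1+\epsilon)\beta_\pi d$, so that $F(\lambda)\ge c_3d$ by Proposition~\ref{prop:free}.

\paragraph{Testing:} The query $\one(\log L_\mu>c_3d/2)$ has mean $o(1)$ under $D_0$ by Markov's inequality. It has mean $1-o(1)$ under every $D_{\bm v}$ by (G3).

\paragraph{Estimation:} We use the following result, which is based on Kashin's representation. It is deterministic once the frame is fixed.

\begin{fact}[\citet{FGV17}]\label{fact:mean}
The mean of a random vector in the Euclidean unit ball of $\R^m$ can be estimated within Euclidean error $\eta$ from $2m$ statistical queries with additive error $\Omega(\eta)$.
\end{fact}

Given $\bm T$, draw $\bm v'$ from the posterior under $\mu$. By (G4), $\E\ip{\bm V}{\bm V'}=\E\|\E[\bm V\mid\bm T]\|^2\ge2F(\lambda)/\lambda^2\ge c$. Since $|\ip{\bm V}{\bm V'}|\le|\ip{\bm v_i}{\bm v_i'}|$, we get $\E\ip{\bm v_i}{\bm v_i'}^2\ge c^2$ for each $i$. By rotation invariance this holds for every fixed $\bm v$, and the law of $\bm v_i'$ is invariant under orthogonal maps that fix $\bm v_i$. Hence
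\[
\E_{D_{\bm v}}[\bm v_i'\bm v_i'^\top]=a\,\bm v_i\bm v_i^\top+b\,\bm I,\qquad0\le b\le\frac1{d-1},\qquad \frac{c^2}2\le a\le1.
\]
Applying Fact~\ref{fact:mean} to $\bm v_i'\bm v_i'^\top$ and taking a top eigenvector recovers $\pm\bm v_i$ to any constant accuracy. This is deterministic, with $n=O(1)$ and $O(d^2)$ queries.

To use $O(d)$ queries, draw a uniform unit vector $\bm z$. With probability $0.9$, every $\sqrt d\,|\ip{\bm z}{\bm v_i}|$ lies in $[c,C]$. The vector $\bm Y=\sqrt d\,\ip{\bm z}{\bm v_i'}\bm v_i'$ then satisfies
\[
\E\bm Y=a\sqrt d\,\ip{\bm z}{\bm v_i}\bm v_i+b\sqrt d\,\bm z,\qquad\E\|\bm Y\|^2=ad\ip{\bm z}{\bm v_i}^2+bd\le C.
\]
Replacing $\bm Y$ by $\bm Y\one(\|\bm Y\|\le R)$ moves its mean by at most $C/R$. So Fact~\ref{fact:mean} estimates $\E\bm Y$ to any constant accuracy with $n=O(1)$. Since $b\sqrt d=o(1)$, normalizing this estimate recovers $\pm\bm v_i$.

\subsection{Probes}

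In parts 1 and 2 we may now assume that $\lambda^2\le2\beta_\pi d$. Let $r=\max\{1,\lfloor c_4u\rfloor\}$, where $c_4=c_4(k,\epsilon)$ is small. Then $r\asymp u$, and $5^{kr}\le B^{4kc_4}$ whenever $r\ge2$.

The unit sphere of a space of dimension at most $r$ has a $1/2$-net with at most $5^r$ points. Every $\bm y$ in that space satisfies $\|\bm y\|\le2\max_{\bm z}|\ip{\bm y}{\bm z}|$, where $\bm z$ ranges over the net. Call a set $\mathcal X$ of unit vectors \emph{good} if
\[
\max_{\bm z\in\mathcal X}|\ip{\bm z}{\bm v_i}|\ge c\sqrt{r/d}\qquad\text{for every }i.
\]
We have two constructions.
\begin{itemize}
\item A net in a uniformly random $r$-dimensional subspace is good with probability $0.9$, by the lower tail of the beta distribution. It has at most $5^r$ points. For $r=1$, one point suffices.
\item Split $[d]$ into $\lceil d/r\rceil$ blocks of size at most $r$. The union $\mathcal Z$ of nets for these coordinate blocks is always good, and $|\mathcal Z|\le d5^r$.
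\end{itemize}

A \emph{probe} is a unit tensor $\bm A$ formed by pairing some modes with equal labels, placing $\bm I/\sqrt d$ on each pair, and placing a unit vector on each of the other, \emph{free}, modes. There are pairings with $j$ free modes for each $j\in\{\odd,\odd',k\}$. If the free modes $a$ carry the vectors $\bm z_a$, then
\[
\ip{\bm V}{\bm A}=d^{-(k-j)/4}\prod_{a\text{ free}}\ip{\bm z_a}{\bm v_{\pi(a)}}.
\]
So if $\mathcal X$ is good, some choice of vectors from $\mathcal X$ gives $|\ip{\bm V}{\bm A}|\ge c\gamma_j$, where
\[
\gamma_j=d^{-(k-j)/4}(r/d)^{j/2},\qquad\lambda^2\gamma_j^2\asymp1/N_j.
\]

\subsection{Testing}

Fix a pairing with $j\in\{\odd,k\}$ free modes. Query $\one(\ip{\bm T}{\bm A}>0)$ for all $|\mathcal X|^j$ resulting probes, and reject $D_0$ if some answer differs from $1/2$ by more than $n^{-1/2}$. By \eqref{eq:probit}, this succeeds for $n\ge C\max\{1,N_j\}$. The number of queries is at most $B$ for the random $\mathcal X$. The same holds for $\mathcal X=\mathcal Z$ if $B\ge d^{k+\epsilon}$.

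For the remaining term, put $P=d^k$ and query $\one(\|\bm T\|^2>P)$. Under $D_{\bm v}$, $\|\bm T\|^2$ has law $\chi^2_{P+2J}$, where $J$ is Poisson with mean $\lambda^2/2$. Let $f_m$ be the density of $\chi^2_m$. Then
\[
\P(\chi^2_{m+2}>P)-\P(\chi^2_m>P)=2f_{m+2}(P),\qquad f_{m+2}(P)=\frac Pm f_m(P).
\]
Stirling's formula gives $f_P(P)\ge c/\sqrt P$, and so $f_{P+2i}(P)\ge c/\sqrt P$ for all $0\le i\le\sqrt P$. The mean of the query under $D_{\bm v}$ thus exceeds its mean under $D_0$ by at least
\[
c\,\E\min\{J,\lfloor\sqrt P\rfloor\}/\sqrt P\ge c\min\{1,\lambda^2/\sqrt P\}.
\]
Hence one query suffices when $n\ge C\max\{1,\sigma^4d^k\}$. This proves part 1.

\subsection{Estimation}

Let $j\in\{\odd',k\}$ and $n\ge C\max\{1,N_j\}$ for a large $C$.

\paragraph{Scalars:} For a unit tensor $\bm A$, we estimate $\theta=\lambda\ip{\bm V}{\bm A}\in[-\lambda,\lambda]$ by bisection. At the midpoint $a$ of the current interval, query $\one(\ip{\bm T}{\bm A}>a)$ and call the answer $\hat p$. We may assume $n\ge100$. If $\hat p\in[0.3,0.7]$, output $a+\Phi^{-1}(\hat p)$, which is within $O(n^{-1/2})$ of $\theta$. Otherwise $\hat p$ reveals the sign of $\theta-a$, and we halve the interval. The first alternative must occur once the interval has length at most $0.4$. So $O(\log d)$ queries determine $\ip{\bm V}{\bm A}$ within $\tau=O(\sigma/\sqrt n)$. By taking $C$ large we can make $\tau/\gamma_j$ an arbitrarily small constant.

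\paragraph{Vectors:} Leave one free mode $a$ of a probe open and contract $\bm V$ on all other modes. The result is a multiple $\bm y$ of $\bm v_{\pi(a)}$. Estimate $\ip{\bm y}{\bm z}$ within $\tau$ for every $\bm z\in\mathcal Z$, and choose any $\hat{\bm y}$ consistent with these estimates. On each coordinate block the error is at most $4\tau$, so $\|\hat{\bm y}-\bm y\|\le6\tau\sqrt{d/r}$.

Suppose that we do this for a list of contractions that leave mode $a$ open, and that one of them has
\begin{equation}\label{eq:long}
\|\bm y\|\ge c\gamma_j\sqrt{d/r}.
\end{equation}
Then the longest $\hat{\bm y}$, after normalization, is within $O(\tau/\gamma_j)$ of $\pm\bm v_{\pi(a)}$. It remains to produce such a list for each mode. Fix a pairing with $j\geq1$ free modes.

\paragraph{Free modes:} If $a$ is free, try all choices from $\mathcal X$ on the other $j-1$ free modes. The best choice gives $\|\bm y\|\ge c\,d^{-(k-j)/4}(r/d)^{(j-1)/2}$, which is \eqref{eq:long}.

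\paragraph{Paired modes:} If $a$ is paired with $a'$, undo this pair. On one of the original free modes place the estimate just obtained, whose overlap with the corresponding signal vector is at least $1/2$ in absolute value. Try all choices from $\mathcal X$ on $a'$ and on the other $j-1$ original free modes. The best choice gives
\[
\|\bm y\|\ge c\,d^{-(k-j-2)/4}(r/d)^{j/2}=c\gamma_j\sqrt d,
\]
which implies \eqref{eq:long}.

Each list has at most $|\mathcal X|^{k-1}$ entries, so we make $O(|\mathcal X|^{k-1}d5^r\log d)$ queries in all. This is $O(5^{kr}d\log d)$ for the random $\mathcal X$ and $O(5^{kr}d^k\log d)$ for $\mathcal X=\mathcal Z$. For small $c_4$, these counts are at most $B$ when $B\ge d^{1+\epsilon}$ and $B\ge d^{k+\epsilon}$, respectively. This proves part 2 and the claim about deterministic algorithms. \qed

\section{Proof of Proposition \ref{prop:free}}\label{app:free}

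Let $\bm X=\sqrt d\,(\bm v_1,\dots,\bm v_K)\in\R^{d\times K}$ with $\bm v\sim\mu$. For $t\ge0$ and a $K\times K$ matrix $\bm h\succeq0$, observe
\[
\bm T=\sqrt{2td}\,\bm V+\bm W,\qquad\bm Y=\bm X\sqrt{2\bm h}+\bm Z,
\]
where $\bm W$ and $\bm Z$ are independent and standard Gaussian. Let $\mathcal F_d(t,\bm h)$ be $1/d$ times the log-likelihood ratio of $(\bm T,\bm Y)$ against pure noise, evaluated at the observation. Then $\E\mathcal F_d(\beta/2,\bm 0)=F(\sqrt{\beta d})/d$.

We apply \citep[Theorem 1.1]{CMX22} with interaction vector $\bm e_{\pi(1)}\otimes\dots\otimes\bm e_{\pi(k)}$. Besides $\|\bm X\|\le\sqrt{dK}$, it has two hypotheses:
\begin{enumerate}
\item[(i)] $\E\mathcal F_d(0,\cdot)$ converges pointwise to a $C^1$ function $\psi$;
\item[(ii)] $\E\sup|\mathcal F_d-\E\mathcal F_d|^2\to0$, where the supremum is over any compact set of parameters.
\end{enumerate}
Its conclusion, at $\bm h=\bm 0$, is
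\begin{equation}\label{eq:hopf}
\lim_{d\to\infty}\E\mathcal F_d(t,\bm 0)=\sup_{\bm Q\succeq0}\inf_{\bm h\succeq0}\Big\{\psi(\bm h)-\ip{\bm Q}{\bm h}+t\prod_iQ_{ii}^{s_i}\Big\}.
\end{equation}

\paragraph{Hypothesis (i):} We have $\E\mathcal F_d(0,\bm h)=\tr\bm h-I(\bm X;\bm Y)/d$. Let $\bm X'$ be a standard Gaussian matrix whose normalized columns are the $\bm v_i$. Then $\E\|\bm X'-\bm X\|^2=O(1)$. Interpolate the signal as $\bm S_s=((1-s)\bm X+s\bm X')\sqrt{2\bm h}$. By the vector I-MMSE relation \citep{PV06},
\[
\frac{d}{ds}I(\bm S_s;\bm S_s+\bm Z)=\E\big\langle\dot{\bm S}_s,\ \bm S_s-\E[\bm S_s\mid\bm S_s+\bm Z]\big\rangle=O(\sqrt d).
\]
At $s=1$ the mutual information is $\frac d2\log\det(\bm I+2\bm h)$. So (i) holds with $\psi(\bm h)=\tr\bm h-\frac12\log\det(\bm I+2\bm h)$.

\paragraph{Hypothesis (ii):} For bounded parameters, $\mathcal F_d$ is $O(d^{-1/2})$-Lipschitz in $(\bm W,\bm Z)$ and $O(1)$-Lipschitz in $\bm v$. The Poincar\'e inequalities for Gaussian space and the sphere give it variance $O(1/d)$. As a function of $(\sqrt t,\sqrt{\bm h})$, it is Lipschitz with constant
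\[
O\Big(1+d^{-1/2}\big(\sup_{\bm v'}|\ip{\bm W}{\bm V'}|+\|\bm Z\|\big)\Big),
\]
whose second moment is bounded. Approximating the compact set by finite nets proves (ii).

\paragraph{The variational problem:} The infimum of $\psi(\bm h)-\ip{\bm Q}{\bm h}$ is $-\infty$ unless $\bm Q\prec\bm I$. In that case it is attained at $\bm I+2\bm h=(\bm I-\bm Q)^{-1}$ and equals $\frac12(\tr\bm Q+\log\det(\bm I-\bm Q))$. By Hadamard's inequality we may take $\bm Q$ diagonal in \eqref{eq:hopf}. Therefore
\[
\lim_{d\to\infty}\frac{F(\sqrt{\beta d})}d=\frac12\sup_{\bm\xi\in[0,1)^K}\Big\{\beta\prod_i\xi_i^{s_i}+\sum_i\big(\xi_i+\log(1-\xi_i)\big)\Big\}.
\]
The right side is nonnegative, and by \eqref{eq:N} it is positive exactly when $\beta>\beta_\pi$. \qed

\begin{thebibliography}{99}

\bibitem[Beckner(1992)]{Bec92} W.~Beckner. Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $S^n$. \emph{Proc. Natl. Acad. Sci. USA}, 89(11):4816--4819, 1992.

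\bibitem[Brennan et~al.(2021)]{BBHLS21} M.~Brennan, G.~Bresler, S.~B. Hopkins, J.~Li, and T.~Schramm. Statistical query algorithms and low-degree tests are almost equivalent. In \emph{COLT}, 2021.

\bibitem[Chen et~al.(2022)]{CMX22} H.-B. Chen, J.-C. Mourrat, and J.~Xia. Statistical inference of finite-rank tensors. \emph{Ann. H. Lebesgue}, 5, 2022. arXiv:2104.05360.

\bibitem[Chen et~al.(2025)]{CMZZ25} S.~Chen, T.~Misiakiewicz, I.~Zadik, and P.~Zhang. An optimized Franz--Parisi criterion and its equivalence with SQ lower bounds. arXiv:2506.06259, 2025.

\bibitem[Ding et~al.(2019)]{DKWB19} Y.~Ding, D.~Kunisky, A.~S. Wein, and A.~S. Bandeira. Subexponential-time algorithms for sparse PCA. arXiv:1907.11635, 2019.

\bibitem[Dudeja and Hsu(2021)]{DH21} R.~Dudeja and D.~Hsu. Statistical query lower bounds for tensor PCA. \emph{J. Mach. Learn. Res.}, 22(83):1--51, 2021.

\bibitem[Feldman and Ghazi(2017)]{FG17} V.~Feldman and B.~Ghazi. On the power of learning from $k$-wise queries. In \emph{ITCS}, 2017.

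\bibitem[Feldman et~al.(2017a)]{FGRVX17} V.~Feldman, E.~Grigorescu, L.~Reyzin, S.~Vempala, and Y.~Xiao. Statistical algorithms and a lower bound for detecting planted cliques. \emph{J. ACM}, 64(2), 2017.

\bibitem[Feldman et~al.(2017b)]{FGV17} V.~Feldman, C.~Guzm\'an, and S.~Vempala. Statistical query algorithms for mean vector estimation and stochastic convex optimization. In \emph{SODA}, 2017. arXiv:1512.09170.

\bibitem[Feldman et~al.(2018)]{FPV18} V.~Feldman, W.~Perkins, and S.~Vempala. On the complexity of random satisfiability problems with planted solutions. \emph{SIAM J. Comput.}, 47(4), 2018.

\bibitem[Guo et~al.(2005)]{GSV05} D.~Guo, S.~Shamai, and S.~Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory}, 51(4), 2005.

\bibitem[Hopkins et~al.(2016)]{HSSS16} S.~B. Hopkins, T.~Schramm, J.~Shi, and D.~Steurer. Fast spectral algorithms from sum-of-squares proofs: tensor decomposition and planted sparse vectors. In \emph{STOC}, 2016.

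\bibitem[Hsieh et~al.(2026)]{HKKLMT26} J.-T. Hsieh, D.~M. Kane, P.~K. Kothari, J.~Li, S.~Mohanty, and S.~Tiegel. Rigorous implications of the low-degree heuristic. arXiv:2601.05850, 2026.

\bibitem[Jagannath et~al.(2020)]{JLM20} A.~Jagannath, P.~Lopatto, and L.~Miolane. Statistical thresholds for tensor PCA. \emph{Ann. Appl. Probab.}, 30(4), 2020.

\bibitem[Kearns(1998)]{Kearns98} M.~Kearns. Efficient noise-tolerant learning from statistical queries. \emph{J. ACM}, 45(6):983--1006, 1998.

\bibitem[Kothari and Xu(2026)]{KX26} P.~K. Kothari and J.~Xu. Smooth trade-off for tensor PCA via sharp bounds for Kikuchi matrices. In \emph{SODA}, 2026.

\bibitem[Kunisky et~al.(2019)]{KWB19} D.~Kunisky, A.~S. Wein, and A.~S. Bandeira. Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636, 2019.

\bibitem[O'Donnell(2014)]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

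\bibitem[Palomar and Verd\'u(2006)]{PV06} D.~P. Palomar and S.~Verd\'u. Gradient of mutual information in linear vector Gaussian channels. \emph{IEEE Trans. Inform. Theory}, 52(1), 2006.

\bibitem[Perry et~al.(2020)]{PWB20} A.~Perry, A.~S. Wein, and A.~S. Bandeira. Statistical limits of spiked tensor models. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 56(1), 2020.

\bibitem[Richard and Montanari(2014)]{RM14} E.~Richard and A.~Montanari. A statistical model for tensor PCA. In \emph{NeurIPS}, 2014.

\bibitem[Talagrand(2003)]{Tal03} M.~Talagrand. \emph{Spin Glasses: A Challenge for Mathematicians}. Springer, 2003.

\bibitem[Wein et~al.(2019)]{WAM19} A.~S. Wein, A.~El~Alaoui, and C.~Moore. The Kikuchi hierarchy and tensor PCA. In \emph{FOCS}, 2019.

\end{thebibliography}

\end{document}
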